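\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\polylog}{polylog}

\title{Packedness in high dimensions:\\ the optimal ratio $3/2$ in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The packedness of a polygonal curve in $\R^d$ is the smallest $c$ such that every axis-aligned cube of radius $r$ contains a length of at most $cr$ of the curve. Gudmundsson, Sha and Wong approximated it within a factor of $2$ in $O(dn^2\log n)$ time, and in the plane within a factor of $6+\eps$ in roughly $n^{4/3}$ time.

We give a deterministic $(3/2+\eps)$-approximation algorithm that runs in time $O(d^{3/2}n\,\eps^{-4}\polylog(dn/\eps))$. The bound has no hidden dependence on the dimension or on the spread of the input, and it holds for arbitrary sets of segments.

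We also show that $3/2$ is the approximation threshold of the problem. Under the Unique Games Conjecture, every smaller constant ratio is NP-hard to achieve when $d$ is part of the input.
\end{abstract}

\section{Introduction}

A realistic input model measures by a parameter how far an input is from the constructions that make a geometric problem hard. To use such a model one should be able to estimate its parameter on a given input~\cite{BSVK}. For curves, a widely used model is that of Driemel, Har-Peled and Wenk~\cite{DHW}. They call a curve $c$-packed if its length inside any ball of radius $r$ is at most $cr$, and they approximate the Fr\'echet distance of two such curves in near-linear time when $c$ is small. As in~\cite{GSW}, we take the balls to be axis-aligned cubes and measure length in the Euclidean norm.

The smallest valid $c$ can be computed exactly in cubic time in the plane~\cite{GKS}. Vigneron's method~\cite{Vig} gives a $(1+\eps)$-approximation in about $(n/\eps)^{d+2}$ time. Gudmundsson, Sha and Wong~\cite{GSW} gave a $2$-approximation in $O(dn^2\log n)$ time for every $d$, and a $(6+\eps)$-approximation in $O((n/\eps^3)^{4/3}\polylog(n/\eps))$ time for $d=2$. Aghamolaei et al.~\cite{AKGM} report a near-linear time $(4+\eps)$-approximation in the plane. Har-Peled and Zhou~\cite{HZ} gave a randomised $42$-approximation in $O(n\log^2 n)$ time for segments in the plane. It extends to any fixed dimension, with a ratio that grows with $d$.

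Among these algorithms, the $2$-approximation is the one that remains useful in high dimensions. It raises two questions.
\begin{enumerate}
\item What is the best ratio that can be achieved in time polynomial in both $n$ and $d$?
\item Can this ratio be achieved in time near-linear in $n$?
\end{enumerate}

Our first result is a deterministic $(3/2+\eps)$-approximation whose running time is near-linear in $n$ and polynomial in $d$ and $1/\eps$. As far as we know, no ratio below $2$ and no subquadratic constant-factor approximation was known with polynomial dependence on $d$. The factor $2$ in~\cite{GSW} comes from replacing the best cube by a cube of twice the size. We observe that if the doubled cube gains little length, then the surplus is a small vertex cover in the graph of far-apart points, and can be trimmed away. Balancing the two outcomes gives $3/2$.

Our second result is a matching lower bound. In particular, unless $\mathrm{P}=\mathrm{NP}$, any approximation scheme for cubes must depend superpolynomially on $d$.

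We use several known ideas. Doubling a cube, and the monotonicity of chords in Lemma~\ref{lem:terminals}, are from~\cite{GSW}. The separate treatment of long and short segments is central in~\cite{HZ}, and separators for $c$-packed segments appear in~\cite{HP}. The trimming step is the vertex cover algorithm of Bar-Yehuda and Even~\cite{BE}. Coordinate-wise medians are used to locate a majority cluster in~\cite{Nar}. Our partitions follow Indyk's overlapping coordinate cuts for the maximum norm~\cite{Ind} and the region growing of Awerbuch and Peleg~\cite{AP}.

\subsection{Preliminaries and our results}

Distances and diameters are measured in the maximum norm $\|\cdot\|$. We write $H^p_r$ for the closed cube with centre $p$ and radius $r>0$, so its side is $2r$. A segment $s$ has Euclidean length $|s|$, and $\|s\|$ is the distance between its endpoints. Segments of length zero are always discarded. For a curve with edge multiset $E$ and a cube $H$ of radius $r$, let
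\[
\Upsilon(H)=\sum_{s\in E}|s\cap H|,\qquad \Psi(H)=\Upsilon(H)/r .
\]
The \emph{packedness} of the curve is $c=\sup_H\Psi(H)$.

It is convenient to solve a more general problem. Every segment $s$ has a \emph{weight} $w(s)\ge1$, which its subsegments inherit. A multiset $S$ of segments has $\#S$ elements and total weight $w(S)$, and we put
\[
\Upsilon_S(H)=\sum_{s\in S}w(s)\,\|s\cap H\|,\qquad \Psi_S(H)=\Upsilon_S(H)/r .
\]
The input is a multiset $E$ of total weight $W$, and we omit the subscript $E$. The weights $w(s)=|s|/\|s\|\in[1,\sqrt d]$ give back the original problem. Since $\|s\cap H\|\le 2r$,
\begin{equation}\label{eq:basic}
\text{a segment $s$ contributes at most $2w(s)$ to $\Psi(H)$.}
\end{equation}
A smallest cube containing $s$ attains this bound, so $2\max_s w(s)\le c\le 2W$.

We work in the real RAM model. All hidden constants are absolute, including the exponents in $\polylog$. Our two results are as follows.

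\begin{theorem}\label{thm:algorithm}
Let $0<\eps\le1$. For a polygonal curve with $n$ vertices in $\R^d$ and packedness $c$, a cube $H$ with $\Psi(H)\ge c/(3/2+\eps)$ can be computed deterministically in time
\[
O\bigl(\min\{\sqrt d,c\}\cdot dn\,\eps^{-4}\polylog(dn/\eps)\bigr).
\]
For any multiset of weighted segments of total weight $W$, the same guarantee is achieved in time $O(dW\eps^{-4}\polylog(dW/\eps))$.
\end{theorem}

\begin{theorem}\label{thm:hardness}
Fix $\eps>0$ and let $d$ be part of the input. Under the Unique Games Conjecture, it is NP-hard to approximate the packedness of a polygonal curve within a factor of $3/2-\eps$. Without any assumption, it is NP-hard within a factor of $2-1/\sqrt2-\eps$. Both statements hold for curves with vertices in $\{-1,0,1\}^d$.
\end{theorem}

A proof of the Unique Games Conjecture is given in the recent preprint~\cite{UG}. With that result the threshold $3/2$ is unconditional. We prove Theorem~\ref{thm:algorithm} in Section~\ref{sec:algorithm} and Theorem~\ref{thm:hardness} in Section~\ref{sec:hardness}.

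\section{A $(3/2+\eps)$-approximation algorithm}\label{sec:algorithm}

We solve an approximate decision problem for a threshold $\lambda$. We first treat weighted points and one radius (Section~\ref{sec:points}), and then all cubes near a given point (Section~\ref{sec:anchor}). A recursive partition (Section~\ref{sec:partition}) supplies the points at which this procedure is run.

Fix $0<\eps\le1/10$ and $\lambda\in[2,2W]$, and set
\[
h=\lceil\log_2(4W/\eps)\rceil\ge6,\qquad L=5h^2,\qquad K=16L+2 .
\]
The notation $\tO$ hides factors polylogarithmic in $dW/\eps$, such as powers of $K$.

A \emph{witness} is a cube $H$ with $\Psi(H)\ge\lambda$. A \emph{piece} is a subsegment of an input segment. In every multiset $S$ of pieces that we form, pieces of the same input segment do not overlap. Hence $\Upsilon_S\le\Upsilon$. To \emph{test} a cube $H$ against $S$ is to compute $\Psi_S(H)$, in $O(d\,\#S)$ time, and to stop with the witness $H$ if $\Psi_S(H)\ge\lambda$. After a test we may therefore assume that $\Psi_S(H)<\lambda$.

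\subsection{Cubes of one radius}\label{sec:points}

The ratio $3/2$ comes from the following lemma. For points with positive masses, $m(Y)$ denotes the total mass of $Y$. A \emph{weighted median} of a list of numbers is a member of the list such that the smaller members carry at most half of the total mass, and so do the larger members.

\begin{lemma}\label{lem:points}
Let $X$ be a multiset of $N$ points in $\R^d$ with $m(X)\le k$, where $k\ge1$. In $O(k^3dN\log(2N))$ time one can either find a cube of some side $D\ge1$ that contains mass at least $2D/3$, or correctly report that every cube of side $1$ contains mass less than $1$.
\end{lemma}

\begin{proof}
Call a cube of the first kind \emph{good}. Call $Z\subseteq X$ \emph{heavy} if $m(Z)\ge1$ and $Z$ has diameter at most $1$. We give a recursive procedure on $Y\subseteq X$ that finds a good cube whenever $Y$ contains a heavy set $Z$. It is started with $Y=X$. Let $m=m(Y)$. If $m<1$, the procedure returns nothing.

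\medskip\noindent\textbf{Case 1: $1\le m<2$.}
Let $x$ be a coordinate-wise weighted median of $Y$, and let $U=Y\cap H^x_1$. Since $m(Z)>m/2$, for every $i$ the set $Z$ has a point with $z_i\le x_i$ and a point with $z_i\ge x_i$. Thus $Z\subseteq U$. If $m(U)\ge4/3$, then $H^x_1$ is good.

Otherwise we trim $U$, one coordinate $i$ at a time. Among the points whose remaining mass is positive, take those with the smallest and the largest $i$-th coordinate. If these coordinates differ by more than $1$, subtract the smaller of the two remaining masses from both points, and repeat. Each step exhausts a point. In the end the points of positive mass fit in a cube of side $1$, which we return if it is good.

In every step at least one of the two points lies outside $Z$. So at most $2(m(U)-m(Z))$ is subtracted in total, and the remaining mass is at least $2m(Z)-m(U)>2/3$. The cube is therefore good.

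\medskip\noindent\textbf{Case 2: $m\ge2$.}
For each $i$, let $l_i$ be the smallest number with $m(\{y\in Y:y_i\le l_i\})\ge1$, and let $u_i$ be the largest number with $m(\{y\in Y:y_i\ge u_i\})\ge1$. The set $Z$ has a point with $z_i\ge l_i$ and a point with $z_i\le u_i$. So all its $i$-th coordinates lie in $[l_i-1,u_i+1]$. Put $\Delta=\max\{1,m-2\}$.

(a) Suppose that $u_i-l_i\le\Delta$ for all $i$. Then $Z$ lies in the cube $H=\prod_i[l_i-1,l_i+\Delta+1]$, whose side is $\max\{3,m\}$. Return $H$ if it is good, and otherwise recurse on $Y\cap H$. In the latter case $m(Y\cap H)<\max\{2,2m/3\}$.

(b) Suppose that $u_i-l_i>\Delta$ for some $i$. The slabs $l_i+j<y_i\le l_i+j+1$, for $0\le j<\lfloor\Delta\rfloor$, lie strictly between $l_i$ and $u_i$. Their total mass is at most $m-2\le2\lfloor\Delta\rfloor$. Hence one of them, say $t<y_i\le t+1$, has mass $\sigma\le2$. Recurse on $\{y\in Y:y_i\le t+1\}$ and on $\{y\in Y:y_i>t\}$. One of these two sets contains $Z$. Their masses are $a+\sigma$ and $b+\sigma$, where $a,b\ge1$ and $a+b+\sigma=m$.

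\medskip
By induction the total number of calls is at most $\max\{1,m^3\}$. There is one call when $m<2$. In (a) we have $1+\max\{1,(2m/3)^3\}\le m^3$. In (b) we have
\[
m^3-(a+\sigma)^3-(b+\sigma)^3=3ab(a+b)+6ab\sigma-\sigma^3\ge6 .
\]
Each call sorts the points by every coordinate and scans the sorted lists. This takes $O(dN\log(2N))$ time.
\end{proof}

To apply this to segments we cut them into short parts.

\begin{lemma}\label{lem:radius}
Let $S$ be a multiset of pieces, $x\in\R^d$ and $r>0$. In $\tO(d(\#S+\lambda/\eps))$ time one can either find a witness, or correctly report that every cube $H\subseteq H^x_{Kr}$ of radius at most $r$ satisfies $\Upsilon_S(H)<\frac32(1+\eps)^2\lambda r$.
\end{lemma}

\begin{proof}
Test $H^x_{Kr}$ against $S$, and clip all pieces to this cube. Cut each piece into as few parts as possible of diameter at most $2\eps r$. Replace each part $s$ by its midpoint, with mass $w(s)\|s\|$. The total mass is less than $K\lambda r$. As all weights are at least $1$, there are at most $\#S+K\lambda/(2\eps)$ points.

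Let $r'=(1+\eps)r$ and $M=\frac32(1+\eps)\lambda r'$. Apply Lemma~\ref{lem:points} with $2r'$ as the unit of length, $M$ as the unit of mass, and $k=K$. If a cube $H$ as in the statement has $\Upsilon_S(H)\ge M$, then the concentric cube of radius $r'$ contains mass at least $M$. So the report is correct if no cube is found.

If a cube is found, it has radius $Dr'$ for some $D\ge1$ and contains mass at least $2DM/3=(1+\eps)\lambda Dr'$. The concentric cube of radius $(1+\eps)Dr'$ contains all the corresponding parts, so it is a witness.
\end{proof}

\subsection{Cubes near a point}\label{sec:anchor}

A cube $H$ of radius $r$ is \emph{near} $x$ if $H\subseteq H^x_{Kr}$. In particular, a cube is near each of its points. The cubes near $x$ have arbitrary radii, but we show that few radii need to be tried.

\begin{lemma}\label{lem:anchor}
Let $S$ be a multiset of pieces and $x\in\R^d$. In $\tO(d\,\eps^{-3}(w(S)+\lambda))$ time one can either find a witness, or correctly report that $\Psi_S(H)<(3/2+11\eps)\lambda$ for every cube $H$ near $x$.
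\end{lemma}

\begin{proof}
Assume that $S$ is not empty. Let $a(s)$ and $b(s)$ be the smallest and the largest distance from $x$ to a point of $s$. Both are computed in $\tO(d)$ time, from the upper envelope of $2d$ linear functions.

\medskip\noindent\emph{The relevant radii.}
Let $g$ be the smallest positive number among the values $a(s)$ and the distances from $x$ to endpoints of pieces. Put $\rho_1=g/(2K)$. Given $\rho_j$, let $\rho_{j+1}$ be the smallest number such that the pieces with $\rho_j<a(s)\le\rho_{j+1}$ weigh at least $\eps\lambda$. If there is none, put $q=j$ and $\rho_{q+1}=\infty$. Then $q\le1+w(S)/(\eps\lambda)$, and for each $j\le q$ the pieces with $\rho_j<a(s)<\rho_{j+1}$ weigh less than $\eps\lambda$. Let
\[
A=\bigcup_{j=1}^q\,[\rho_j/K,\ 2\rho_j/\eps].
\]
We claim that for every cube $H=H^p_r$ near $x$ there is a cube $H'$ near $x$, with radius in $A$, such that
\begin{equation}\label{eq:shrink}
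\Psi_S(H')\ge\frac{\Psi_S(H)-2\eps\lambda}{1+\eps}.
\end{equation}

Inside $H^x_{K\rho_1}$, every piece that is present coincides with a ray from $x$ or a line through $x$. If $r<\rho_1$, scaling $H$ about $x$ to radius $\rho_1$ thus preserves both $\Psi_S(H)$ and nearness. So assume $r\ge\rho_1$, and let $\rho$ be the largest $\rho_j$ that is at most $Kr$. If $r\le\rho/\eps$, take $H'=H$.

Otherwise let $t=\rho/(\eps r)<1$. Let $H'$ have centre $p'=x+t(p-x)$ and radius $tr+\rho=(1+\eps)tr$. This radius equals $(1+\eps)\rho/\eps$ and lies in $A$. The cube $H'$ lies in $H^x_{Ktr+\rho}$, so it is near $x$.

Every piece that meets $H$ has $a(s)\le Kr$. By~\eqref{eq:basic}, those with $a(s)>\rho$ contribute less than $2\eps\lambda$ to $\Psi_S(H)$. For a piece with $a(s)\le\rho$, choose $y_0\in s$ with $\|y_0-x\|\le\rho$. If $y\in s\cap H$, then the point $y_0+t(y-y_0)$ lies on $s$, and
\[
\|y_0+t(y-y_0)-p'\|=\|(1-t)(y_0-x)+t(y-p)\|\le\rho+tr .
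\]
Hence $\|s\cap H'\|\ge t\,\|s\cap H\|$. Summing over these pieces proves~\eqref{eq:shrink}.

\medskip\noindent\emph{The algorithm.}
Build a set $\mathcal R$ of radii greedily. Start with $(1+\eps)\min A$, and follow each radius $r<\max A$ by $(1+\eps)\inf(A\cap(r,\infty))$. Every number in $A$ lies in $[r/(1+\eps),r]$ for some $r\in\mathcal R$. Consecutive radii differ by a factor of at least $1+\eps$, so $\#\mathcal R=\tO(q/\eps)$.

For each $r\in\mathcal R$, in increasing order, do the following.
\begin{enumerate}
\item Read off the sum of $w(s)\|s\|$ over the pieces with $b(s)\le\eps r$ from a table of prefix sums. If it is at least $\eps\lambda r$, stop with the witness $H^x_{\eps r}$.
\item List $S_r=\{s\in S: a(s)\le Kr,\ b(s)>\eps r\}$, and test $H^x_{2Kr}$ against $S_r$.
\item Apply Lemma~\ref{lem:radius} to $S_r$, $x$ and $r$.
\end{enumerate}

\noindent\emph{Correctness.}
Suppose that some $H$ near $x$ has $\Psi_S(H)\ge(3/2+11\eps)\lambda$. Take $H'$ as in~\eqref{eq:shrink}, and take $r\in\mathcal R$ such that the radius of $H'$ lies in $[r/(1+\eps),r]$. Then $H'\subseteq H^x_{Kr}$. Unless a witness is found earlier, step 1 shows that the pieces outside $S_r$ contribute less than $\eps\lambda r$ to $\Upsilon_S(H')$. Thus
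\[
\Upsilon_{S_r}(H')\ge\Bigl(\frac{3/2+9\eps}{(1+\eps)^2}-\eps\Bigr)\lambda r\ge\frac32(1+\eps)^2\lambda r ,
\]
where we used $(1+\eps)^4\le1+5\eps$ and $(1+\eps)^2\le3/2$. So step 3 finds a witness.

\medskip\noindent\emph{Running time.}
A piece belongs to $S_r$ for an interval of values of $r$. After sorting, a sweep lists each $S_r$ in time proportional to its size.

A piece of $S_r$ with $b(s)>2Kr$ has $\|s\cap H^x_{2Kr}\|\ge Kr$. There are fewer than $2\lambda$ such pieces, unless step 2 stops the algorithm, which happens at most once. Every other piece of $S_r$ satisfies $b(s)/(2K)\le r<b(s)/\eps$, and for a given piece this holds for $\tO(1/\eps)$ radii. Therefore $\sum_r\#S_r=\tO((\#S+q\lambda)/\eps)$.

By Lemma~\ref{lem:radius} the total time is $\tO(d(\#S/\eps+q\lambda/\eps^2))$. The bound follows from $\#S\le w(S)$ and $q\lambda\le\lambda+w(S)/\eps$.
\end{proof}

\subsection{A recursive partition}\label{sec:partition}

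A \emph{terminal} is an endpoint of an input segment and has the weight of that segment. The multiset $P$ of all terminals has weight $2W\ge\lambda$. The next lemma lets us ignore regions with few terminals.

\begin{lemma}\label{lem:terminals}
For every cube $H_0$ there is a cube $H$ with $w(P\cap H)\ge\eps\lambda$ and $\Psi(H)\ge\Psi(H_0)-2\eps\lambda$.
\end{lemma}

\begin{proof}
Assume that $H_0$ has its centre at the origin and radius $r$. Let $H=tH_0$, where $t\ge1$ is minimal subject to $w(P\cap H)\ge\eps\lambda$. If $t=1$ we are done. Otherwise the segments with an endpoint in the interior of $H$ weigh less than $\eps\lambda$. By~\eqref{eq:basic} they contribute less than $2\eps\lambda$ to $\Psi(H_0)$.

Let $s$ be any other segment that meets $H_0$, and let $y,z$ be the endpoints of $s\cap H_0$. Then $s$ contains the whole intersection of its supporting line with $H$. The points $\frac{t+1}2y-\frac{t-1}2z$ and $\frac{t+1}2z-\frac{t-1}2y$ lie on this line, have norm at most $tr$, and are at distance $t\|y-z\|$. So $s$ contributes at least as much to $\Psi(H)$ as to $\Psi(H_0)$.
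\end{proof}

A \emph{subproblem} $v$ consists of a multiset $P_v\subseteq P$ of terminals and a multiset $S_v$ of pieces. We call both kinds of element \emph{items}. We say that $v$ \emph{holds} a cube $H$ if $P_v$ includes all terminals in $H$ and $\Upsilon_{S_v}(H)=\Upsilon(H)$.

Put $\Lambda=36Lh/\eps$. The \emph{potential} $\varphi$ of a piece is its weight, and that of a terminal is $\Lambda$ times its weight. Thus every item has potential at least $1$, and
\[
\varphi(v)=\Lambda\,w(P_v)+w(S_v).
\]
The extra potential of the terminals pays for cutting long pieces.

\begin{lemma}\label{lem:split}
Let $v$ be a subproblem with $w(P_v)\ge\eps\lambda$ and $\varphi(v)\le23\Lambda W$. In $\tO(d\,\varphi(v))$ time one can either find a witness, or compute a point $x$ and a family of subproblems, the \emph{children} of $v$, such that:
\begin{enumerate}
\item[(i)] the terminals of each child weigh at most $w(P_v)/2$;
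\item[(ii)] the children have total potential at most $(1+1/h)^2\varphi(v)$;
\item[(iii)] if $v$ holds a cube $H$ that contains a terminal and is not near $x$, then some child holds $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a coordinate-wise weighted median of $P_v$. Delete the terminals located at $x$. A cube that is not near $x$ contains none of them. If no terminal is left, no children are needed. Otherwise let $R>0$ be a weighted median of the distances from $x$ to the remaining terminals, and put $\delta=R/(4L)$. Call an item \emph{short} if its diameter is at most $\delta$.

\medskip\noindent\emph{Cutting long pieces.}
Test $H^x_{3R}$ against $S_v$. Consider a piece $s$ that is not short and meets $H^x_{2R}$. Then $\ell=\|s\cap H^x_{3R}\|\ge\min\{\|s\|,R\}\ge\delta$. Replace $s$ by $\lceil\ell/\delta\rceil$ short pieces inside $H^x_{3R}$ and at most two pieces outside its interior. The potential grows by at most $3w(s)\ell/\delta$. Because of the test, the total growth over all such pieces is at most
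\[
9R\lambda/\delta=36L\lambda=\Lambda\eps\lambda/h\le\varphi(v)/h .
\]
Now every item is short or disjoint from $H^x_{2R}$, and the potential is at most $46\Lambda W$.

\medskip\noindent\emph{Forming the children.}
Choose a representative point in each item. The value of a function on an item means its value at the representative. Let
\[
f_0(y)=\min\{\|y-x\|,2R\}-R ,
\]
and let $f_1,\dots,f_{2d}$ be the functions $\pm(y_i-x_i)$. All of them are $1$-Lipschitz.

Let $I$ initially consist of all items. We perform one round for each of $f=f_0,f_1,\dots,f_{2d}$, in this order. For $0\le j\le L$, let $I_j$ consist of the items of $I$ with $f>3\delta j$. Choose $j<L$ with
\[
\varphi(I_j)\le(1+1/h)\,\varphi(I_{j+1}).
\]
Make $I_j$ a child and delete $I_{j+1}$ from $I$. After the final round, make $I$ the last child.

A suitable $j$ always exists. If not, then $I_{L-1}$ is not empty and
\[
\varphi(I_0)\ge(1+1/h)^{L-1}\ge2^{5h-1}>2070\,h^3\,2^h\ge46\Lambda W ,
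\]
which is a contradiction. Here we used $h\ge6$ and $W/\eps\le2^h/4$.

There are at most $2\varphi(v)$ items, and $L\le\varphi(v)$. So the first round takes $\tO(d\,\varphi(v))$ time and each later round takes $\tO(\varphi(v))$ time.

\medskip\noindent\emph{The three properties.}
The child created for $f$ contains only terminals with $f>0$. After that round, all items of $I$ have $f\le3\delta L=3R/4$. So the terminals of the last child are at distance less than $R$ from $x$. Property (i) now follows from the choice of $x$ and $R$.

Property (ii) holds because each child other than the last has at most $1+1/h$ times the potential deleted in its round, and no item is deleted twice.

For (iii), let $H$ have radius $r$, and let $J$ be the nonempty multiset of items that meet $H$. If $H$ met $H^x_{2R}$ and $2r>\delta$, then $H$ would lie in $H^x_{2R+2r}\subseteq H^x_{(16L+2)r}$ and be near $x$. So $H$ is disjoint from $H^x_{2R}$ or has diameter at most $\delta$.

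Suppose that at the start of a round we have $J\subseteq I$, and that the values of $f$ on $J$ differ by at most $3\delta$. Then either $J\subseteq I_j$, in which case the new child holds $H$, or $J$ is disjoint from $I_{j+1}$ and remains in $I$.

This applies to the first round, since $f_0$ varies by at most $\delta$ on $H$ and on each item. If $J$ remains in $I$ after this round, then its representatives are within distance $7R/4$ of $x$. So all items of $J$ are short. It follows that $H$ meets $H^x_{2R}$, and hence has diameter at most $\delta$. The representatives of $J$ are then within distance $3\delta$ of each other, and the same argument applies to every later round. If $J$ remains in $I$ throughout, the last child holds $H$.
\end{proof}

\subsection{Putting it together}

\begin{lemma}\label{lem:decision}
In $\tO(dW\eps^{-4})$ time one can either find a witness or correctly report that $c\le(3/2+13\eps)\lambda$.
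\end{lemma}

\begin{proof}
Start with the subproblem $(P,E)$. Discard any subproblem $v$ with $w(P_v)<\eps\lambda$. For every other $v$, use Lemma~\ref{lem:split} to compute $x$ and the children. Apply Lemma~\ref{lem:anchor} to $S_v$ and $x$, and then recurse on the children.

A subproblem processed at depth $j$ satisfies $2W/2^j\ge\eps\lambda\ge2\eps$, so $j<h$. By induction, the subproblems at any depth $j\le h$ have total potential at most
\[
(1+1/h)^{2j}(2\Lambda+1)W\le3e^2\Lambda W<23\Lambda W .
\]
Thus Lemma~\ref{lem:split} is always applicable. A processed subproblem has $w(S_v)+\lambda\le2\varphi(v)$, so it costs $\tO(d\,\eps^{-3}\varphi(v))$ time. The total is $\tO(d\,\eps^{-3}h\Lambda W)=\tO(dW\eps^{-4})$.

Suppose that $c>(3/2+13\eps)\lambda$ but no witness is found. By Lemma~\ref{lem:terminals} there is a cube $H$ with $\Psi(H)\ge(3/2+11\eps)\lambda$ and $w(P\cap H)\ge\eps\lambda$. The root holds $H$, and no subproblem that holds $H$ is discarded. Let $v$ be a deepest subproblem that holds $H$. By property (iii), $H$ is near the point $x$ computed for $v$. Since $\Psi_{S_v}(H)=\Psi(H)$, Lemma~\ref{lem:anchor} finds a witness. This is a contradiction.
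\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Let $\lambda_j=2(1+\eps)^j$. We maintain indices $i\le j$ such that a witness for $\lambda_i$ is known and $c\le(3/2+13\eps)\lambda_j$. Initially $i=0$, with a smallest cube containing some input segment as the witness, and $j$ is the least index with $\lambda_j\ge2W$. Bisection with Lemma~\ref{lem:decision} reaches $j\le i+1$ after $\tO(1)$ calls. The final witness $H$ satisfies
\[
c\le(3/2+13\eps)(1+\eps)\Psi(H)\le(3/2+16\eps)\Psi(H).
\]
Running the algorithm with $\eps/16$ in place of $\eps$ proves the statement for weighted segments. For a curve, every weight is at most $\min\{\sqrt d,c/2\}$, so $W\le n\min\{\sqrt d,c\}$.
\end{proof}

For very large $d$, the factor $\sqrt d$ can be replaced by $n/\eps$. Discard the segments of weight less than $\eps\max_s w(s)/n$. By~\eqref{eq:basic} this lowers the packedness by at most $\eps c$. After the remaining weights are divided by their minimum, we have $W\le n^2/\eps$. Hence, for fixed $\eps$, the running time never exceeds the $O(dn^2\log n)$ of~\cite{GSW} by more than a polylogarithmic factor.

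\section{A matching lower bound}\label{sec:hardness}

We reduce from the independent set problem. Let $\alpha(G)$ be the independence number of a graph $G$.

\begin{lemma}\label{lem:reduction}
Given a graph $G$ on $\{1,\dots,N\}$, one can construct in polynomial time a polygonal curve with $O(N^3)$ vertices in $\{-1,0,1\}^{N+1}$ whose packedness $c$ satisfies
\[
N+\alpha(G)\le\frac{c}{8N^2}\le N+\alpha(G)+\frac12 .
\]
\end{lemma}

\begin{proof}
Add $N$ isolated vertices to $G$. The new graph has $2N$ vertices and independence number $N+\alpha(G)$. We map each vertex $v$ to a point $p_v\in\R^N$, in the manner of Fr\'echet's embedding. A new vertex is mapped to the origin. For an original vertex $v$, coordinate $u$ of $p_v$ is $1$ if $u=v$, is $-1$ if $u$ is adjacent to $v$, and is $0$ otherwise. Then $\|p_u-p_v\|=2$ if $u$ and $v$ are adjacent, and $\|p_u-p_v\|\le1$ if they are not.

The \emph{post} of $v$ is the unit segment $\{p_v\}\times[0,1]$. Let $T=4N^2$. The curve visits the $2N$ posts in turn. It runs along each post $T$ times, starting and ending at $(p_v,0)$, and then moves straight to the foot of the next post. There are fewer than $2N$ connecting edges, each of weight at most $\sqrt N$. By~\eqref{eq:basic} they contribute at most $4N^{3/2}\le T$ to $\Psi(H)$, for any cube $H$.

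The posts of a maximum independent set have pairwise distances at most $1$, so they fit in a cube of radius $1/2$. Hence $c\ge2T(N+\alpha(G))$.

Conversely, let $H$ have radius $r$. If $r<1$, then the posts that meet $H$ belong to an independent set, and each of them contributes at most $2T$ to $\Psi(H)$. If $r\ge1$, then all posts together contribute at most $2NT/r\le2NT$. In both cases $\Psi(H)\le2T(N+\alpha(G))+T$. Dividing by $2T=8N^2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Consider the problem of distinguishing $N$-vertex graphs with $\alpha(G)\ge(\beta-\eta)N$ from those with $\alpha(G)\le\eta N$. For every fixed $\eta>0$, this problem is NP-hard
\begin{itemize}
\item for $\beta=1/2$ under the Unique Games Conjecture, by Khot and Regev~\cite{KR};
\item for $\beta=1-1/\sqrt2$ unconditionally, by Khot, Minzer and Safra~\cite{KMS1,KMS2}.
\end{itemize}
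The vertex weights used in those constructions are removed by the standard duplication of vertices~\cite{DS}.

By Lemma~\ref{lem:reduction}, the value $c/(8N^2)$ is at least $(1+\beta-\eta)N$ in the first case and at most $(1+\eta)N+1/2$ in the second. For small $\eta$ and large $N$, the ratio of these bounds exceeds $1+\beta-\eps$. An approximation within this factor would therefore distinguish the two cases.
\end{proof}

\section{Concluding remarks}

We have shown that, with polynomial dependence on the dimension, the packedness with respect to cubes can be approximated within $3/2+\eps$ deterministically and in time near-linear in $n$. Under the Unique Games Conjecture, no smaller constant is possible in polynomial time unless $\mathrm{P}=\mathrm{NP}$. The lower bound uses curves of unbounded dimension, and it says nothing about fixed $d$ or about Euclidean balls.

The running time is near-linear in the input size $dn$ when the packedness is polylogarithmic, and also when length is measured in the maximum norm, since then $W\le n$. In general it is larger by a factor of up to $\sqrt d$, and we do not know whether this factor can be removed. The exponent of the logarithm in our bound is large, and we have not implemented the algorithm.

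\end{document}
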